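\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{subcaption}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\renewcommand\ge\geqslant
\renewcommand\le\leqslant
\newcommand\vph{\varphi}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\norm[1]{\left\|#1\right\|}

\begin{document}
\title{The Exact Girth Threshold for Circular $(2+\frac1k)$-coloring\\ of Signed Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

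\begin{abstract}
The Jaeger--Zhang conjecture asserts that planar graphs of odd-girth at least $4k+1$ are circular $(2+\frac1k)$-colorable. Building on work of Jafari, Naserasr recently proved this conclusion for odd-girth at least $4k+3$, and also for all signed planar graphs of girth at least $4k+2$. We show that in the signed setting the remaining step is false for every $k\ge1$: we construct a signed planar graph of girth $4k+1$ with circular chromatic number at least $2+\frac{8}{8k-1}$. So the exact girth threshold for signed planar graphs is $4k+2$, and no argument that applies to all signatures can prove the Jaeger--Zhang conjecture. The conjecture itself remains open. Our main tool is a planar gadget that forbids antipodal colors on two vertices, although no path between them imposes any restriction. The construction also gives exact thresholds for circular flows and orientations.
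\end{abstract}

\textbf{Keywords.} signed graph, circular coloring, circular flow, Jaeger--Zhang conjecture.

\section{Introduction}

\subsection{Odd cycles and circular colorings}

Fix a real number $r\ge2$. A \emph{circular $r$-coloring} of a graph $G$ places the vertices on the circle $\R/r\Z$ so that adjacent vertices are at distance at least $1$. A graph has a circular $(2+\frac1k)$-coloring exactly when it has a homomorphism to the odd cycle $C_{2k+1}$. The central problem on such colorings of planar graphs is the following conjecture, which is Zhang's strengthening~\cite{Z02} of the planar case of a conjecture of Jaeger~\cite{J88}. Its first case is Gr\"otzsch's theorem.

\begin{conjecture}\label{conj:JZ}
If a planar graph has no odd cycle of length less than $4k+1$, then it has a circular $(2+\frac1k)$-coloring.
\end{conjecture}

After a series of improvements~\cite{NZ96,Z01,BKKW04}, Lov\'asz, Thomassen, Wu, and Zhang~\cite{LTWZ13} proved this in 2013 with $6k+1$ in place of $4k+1$. Their bound was lowered to $11$ for $k=2$ in~\cite{DP17,CL20}, to $17$ for $k=3$ in~\cite{CL20,PS22}, and to $23$ for $k=4$ by Cranston, Li, Wang, and Wei~\cite{CLWW24}. In 2026, Jafari~\cite{Jaf26} used a method of Alon, Buci\'c, and Davies to show that all $(4k+2)$-edge-connected graphs have circular $(2+\frac1k)$-flows. Naserasr~\cite{Nas26} extended this work and obtained Conjecture~\ref{conj:JZ} with $4k+3$ in place of $4k+1$.

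The strongest methods in this area also apply to signed graphs. A \emph{signed graph} $(G,\sigma)$ is a graph in which $\sigma$ declares each edge positive or negative. Following Naserasr, Wang, and Zhu~\cite{NWZ21}, a \emph{circular $r$-coloring} of $(G,\sigma)$ is a map $c:V(G)\to\R/r\Z$ such that $c(x)$ is at distance at least $1$ from $c(y)$ when $xy$ is positive, and at distance at least $1$ from the antipode $c(y)+\frac r2$ when $xy$ is negative. The infimum of all such $r$ is the \emph{circular chromatic number} $\chi_c(G,\sigma)$. Ordinary graphs are the case in which every edge is positive.

Naserasr, Wang, and Zhu~\cite[Section~8.4]{NWZ21} asked how large $\chi_c$ can be for signed planar graphs of a given girth. Li, Naserasr, Wang, and Zhu~\cite{LNWZ24} proved signed analogues of the bound in~\cite{LTWZ13}. The structural theorem of~\cite{CLWW24} gives $\chi_c<\frac{16}{7}$ for signed planar graphs of girth at least $23$. Naserasr's theorem, which contains both of these bounds for planar graphs, is also a statement about signed graphs.\footnote{In~\cite{Nas26} the two signs are interchanged, and only the negative cycles are required to be long. The special case stated here is the same in both conventions.}

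\begin{theorem}[\cite{Nas26}]\label{thm:upper}
If $(G,\sigma)$ is a signed planar graph of girth at least $g$, where $g\ge3$, then $\chi_c(G,\sigma)<\frac{2g}{g-2}$.
\end{theorem}

So girth $4k+2$ forces a circular $(2+\frac1k)$-coloring, whatever the signs. The natural next step toward Conjecture~\ref{conj:JZ} is to gain one more unit and reach girth $4k+1$. We prove that this is impossible for every $k$.

\begin{theorem}\label{thm:coloring}
For every integer $k\ge1$, there is a signed planar graph $(G_k,\sigma_k)$ of girth $4k+1$ with
\[
\chi_c(G_k,\sigma_k)\ \ge\ 2+\frac{8}{8k-1}\ >\ 2+\frac1k .
\]
\end{theorem}

\begin{corollary}\label{cor:threshold}
Let $k\ge1$ and $2+\frac1k\le r<2+\frac8{8k-1}$. The least integer $g$ such that every signed planar graph of girth at least $g$ has a circular $r$-coloring is $4k+2$.
\end{corollary}

At girth $4k+1$, the value in Conjecture~\ref{conj:JZ} is $2+\frac{8}{8k}$, and the upper bound in Theorem~\ref{thm:upper} is $2+\frac8{8k-2}$. Thus our examples cover about half of the interval between them. We do not settle Conjecture~\ref{conj:JZ}, since our construction needs both signs. But Theorem~\ref{thm:coloring} shows, for each $k$, that a proof of the conjecture must use some property of ordinary graphs that signed graphs lack. Planarity and girth alone do not suffice.

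The closest earlier planar examples concern particular small girths. For girth $3$, Kardo\v{s} and Narboni~\cite{KN21} showed that the Four Color Theorem fails for signed graphs. The lower bound on $\chi_c$ was then raised to $\frac{14}3$ in~\cite{NWZ21} and to $5$ by Wang and Zhou~\cite{WZ26}. For girth $4$, there are examples with $\chi_c$ arbitrarily close to $4$~\cite{NWZ21}. For girth $6$, Naserasr, Pham, and Wang~\cite{NPW22} found a signed bipartite planar graph with no homomorphism to the negative $4$-cycle.

\subsection{Flows and orientations}

Our result also has a dual form. A \emph{circular $r$-flow} in $(H,\sigma)$ consists of an orientation and a map $f:E(H)\to\R/r\Z$ whose net outflow at each vertex is $0$, such that $f(e)$ is at distance at least $1$ from $0$ when $e$ is positive, and at distance at least $1$ from $\frac r2$ when $e$ is negative. The infimum of all such $r\ge2$ is the \emph{circular flow index} $\phi_c(H,\sigma)$. These are the mono-directed flows of~\cite{LNWZ24}, rather than flows in bidirected graphs.

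\medskip
\noindent
\textbf{Theorem~\ref*{thm:coloring}$'$.}
\textit{For every integer $k\ge1$, there is a $(4k+1)$-edge-connected signed planar graph with circular flow index at least $2+\frac8{8k-1}$.}
\medskip

For ordinary graphs, Han, Li, Wu, and Zhang~\cite{HLWZ18} constructed $(4k+1)$-edge-connected graphs with no circular $(2+\frac1k)$-flow when $k\ge5$. Those graphs are not planar.

In~\cite{CLWW24}, flows in $(H,\sigma)$ are obtained from orientations of the graph $2H$, in which each edge of $H$ is doubled. We use the terminology of that paper. A \emph{$\Z_{2m}$-pc-boundary} of a graph assigns to each vertex $v$ a residue $\beta(v)$ modulo $2m$, of the same parity as $d(v)$, so that these residues sum to $0$. A \emph{$(2m,\beta)$-orientation} satisfies $d^+(v)-d^-(v)\equiv\beta(v)\pmod{2m}$ for all $v$. When $m=4k+2$, we can say exactly how far this approach reaches.

\begin{corollary}\label{cor:orientation}
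Let $k\ge1$. The least integer $\lambda$ with the following property is $4k+2$: for every $\lambda$-edge-connected planar graph $H$ and every $\Z_{8k+4}$-pc-boundary $\beta$ of $2H$, the graph $2H$ has an $(8k+4,\beta)$-orientation.
\end{corollary}

We now explain the idea of the construction. It is easiest to see after rescaling the circle.

\begin{definition}\label{def:labeling}
The \emph{type} $t(e)$ of an edge $e$ is $1$ if $e$ is positive and $0$ if $e$ is negative. Fix a real number $\rho>1$, and let $\norm{x}$ denote the distance from $x$ to $0$ on the circle $\R/2\rho\Z$. A \emph{$\rho$-labeling} of $(G,\sigma)$ is a map $\vph:V(G)\to\R/2\rho\Z$ such that
\[
\norm{\vph(x)-\vph(y)-t(xy)\rho}\le1\qquad\text{for every edge }xy .
\]
\end{definition}

Circular $(2+\frac1k)$-colorings correspond to $\rho$-labelings with $\rho=2k+1$. For this informal description, think of the labels as elements of $\Z_{4k+2}$. A path of length $2k$ forbids exactly one difference between the labels of its ends. This difference is $0$ or $\rho$, depending on the signs. A path of length $2k+1$ forbids nothing.

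Suppose that we could forbid both differences $0$ and $\rho$ between a vertex $h$ and each vertex of an odd cycle of positive edges. The label of $h$ and its antipode cut the circle into two halves, and the labels on the cycle would have to alternate between these halves, which is impossible. Two parallel paths of length $2k$ would forbid both differences, but they form a cycle of length $4k$. So we must replace one of these paths by a planar graph that forbids the same difference, but has its ends at distance $2k+1$.

To do this, join $u$ and $v$ by two paths of $2k+1$ negative edges. If $u$ and $v$ get antipodal labels, then each path travels half of the circle at full speed, in one of two directions. The two paths have $4k+2$ vertices in total, which is also the number of labels. Each of these vertices can forbid one label at a new vertex $y$, through a path of length $2k$. We cannot control the two directions, so we choose the signs to make them irrelevant: each path will forbid a half-circle that is unchanged when its direction is reversed. The two half-circles together leave no label for $y$.

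The following is the precise statement, which also allows $\rho$ to be somewhat less than $2k+1$. A \emph{link} is a signed plane graph with two distinct specified vertices on its outer face, called its \emph{ends}.

\begin{theorem}\label{thm:main}
For every integer $k\ge1$, there is a $2$-connected link $X_k$, with ends $u$ and $v$, that has the following properties.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The girth of $X_k$ is $4k+1$.
\item The distance between $u$ and $v$ is $2k+1$.
\item If $\frac23<a\le1$ and $\rho=2k+a$, then every $\rho$-labeling $\vph$ of $X_k$ satisfies
\[
\norm{\vph(v)-\vph(u)-\rho}\ge3a-2 .
\]
\end{enumerate}
\end{theorem}

The outer part of our construction follows a familiar pattern. Subdivided odd wheels give the standard example showing that Conjecture~\ref{conj:JZ} would be sharp (see~\cite{BKKW04,CLWW24}), and the examples of~\cite{HLWZ18} also arrange copies of a two-terminal gadget in a wheel-like graph. The new ingredient is the link $X_k$.

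In Section~\ref{sec:prelim} we collect some basic facts about labelings, flows, and orientations. In Section~\ref{sec:proofs} we derive all of the results above from Theorem~\ref{thm:main}. In Section~\ref{sec:main} we construct $X_k$ and prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and loopless, and parallel edges are allowed. If a signed graph has a circular $r$-coloring and $r'\ge r$, then multiplying the colors by $r'/r$ gives a circular $r'$-coloring. Hence $(G,\sigma)$ has a circular $r$-coloring for every $r>\chi_c(G,\sigma)$.

\subsection{Labelings and threads}

For every $x\in\R/2\rho\Z$, the distances from $x$ to the antipodal points $0$ and $\rho$ satisfy
\begin{equation}\label{eq:antipode}
\norm{x}+\norm{x-\rho}=\rho .
\end{equation}
The next proposition is a standard reformulation of circular coloring; compare~\cite[Section~2]{Nas26}.

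\begin{proposition}\label{prop:rescale}
Let $\rho>1$ and $r=2+\frac{2}{\rho-1}$. A signed graph has a circular $r$-coloring if and only if it has a $\rho$-labeling.
\end{proposition}

\begin{proof}
Since $(\rho-1)r=2\rho$, multiplication by $\rho-1$ is a bijection from $\R/r\Z$ to $\R/2\rho\Z$. It turns the coloring condition on an edge $xy$ into
\[
\norm{\vph(x)-\vph(y)-(1-t(xy))\rho}\ge\rho-1 .
\]
By~\eqref{eq:antipode}, this is equivalent to the condition in Definition~\ref{def:labeling}.
\end{proof}

The \emph{type} of a path or cycle is the sum of the types of its edges, taken modulo $2$. For a fixed $k$, a \emph{thread} is a signed path of length $2k$. Whenever we join two vertices by a thread, all of its internal vertices are new.

\begin{lemma}\label{lem:thread}
Let $\rho=2k+a$ with $a>0$, and let $\vph$ be a $\rho$-labeling of a thread with ends $x$ and $y$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
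\item If the thread has type $1$, then $\norm{\vph(x)-\vph(y)}\ge a$.
\item If the thread has type $0$, then $\norm{\vph(x)-\vph(y)-\rho}\ge a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be the type of the thread. The triangle inequality, applied along its $2k$ edges, gives $\norm{\vph(x)-\vph(y)-t\rho}\le2k=\rho-a$. Both statements now follow from~\eqref{eq:antipode}.
\end{proof}

\subsection{Duality and prescribed outdegrees}

The two results below are used only for Theorem~\ref*{thm:coloring}$'$ and Corollary~\ref{cor:orientation}. In the dual $(G^*,\sigma^*)$ of a connected signed plane graph $(G,\sigma)$, each edge keeps the sign of the edge that it crosses.

\begin{proposition}[\cite{LNWZ24}]\label{prop:dual}
Every $2$-connected signed plane graph $(G,\sigma)$ satisfies $\phi_c(G^*,\sigma^*)=\chi_c(G,\sigma)$.
\end{proposition}

\begin{theorem}[{\cite[Theorem~1]{Jaf26}}]\label{thm:jafari}
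Let $m\ge1$, let $F$ be a $2m$-edge-connected graph, and let $\pi:V(F)\to\Z_m$ satisfy $\sum_v\pi(v)\equiv|E(F)|\pmod m$. Then $F$ has a strongly connected orientation with $d^+(v)\equiv\pi(v)\pmod m$ for every vertex $v$.
\end{theorem}

\section[Proofs of the coloring and flow theorems]{Proofs of Theorem~\ref*{thm:coloring} and its consequences}\label{sec:proofs}

Throughout this section we fix $k\ge1$ and take the link $X_k$ from Theorem~\ref{thm:main}.

We form $(G_k,\sigma_k)$ as follows; see Figure~\ref{fig:G}. Start with a cycle $W=w_1w_2\cdots w_{4k+1}w_1$ whose edges are all positive, and add a vertex $h$. For each $i$, join $h$ to $w_i$ by a thread of type $1$. Also add a new copy of $X_k$, identifying its end $u$ with $h$ and its end $v$ with $w_i$. Let $B_i$ denote the union of this thread and this copy of $X_k$.

\begin{figure}[tbp]
\centering
\begin{subfigure}[t]{.45\textwidth}
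\centering
\begin{tikzpicture}[scale=1]
\coordinate (h) at (0,0);
\foreach \i in {1,...,5}{\coordinate (w\i) at ({18+72*\i}:2.2);}
\draw[line width=0.8pt] (w1)--(w2)--(w3)--(w4)--(w5)--cycle;
\foreach \i in {1,...,5}{
  \draw[line width=0.6pt] (h) to[bend left=20] (w\i);
  \draw[line width=4pt,gray!60] (h) to[bend right=20] (w\i);
}
\foreach \i in {1,...,5}{
  \draw[fill=white] (w\i) circle (2.8pt);
  \node at ({18+72*\i}:2.6) {$w_{\i}$};
}
\node[circle,draw,fill=white,inner sep=1.5pt] at (h) {$h$};
\end{tikzpicture}
\caption{$G_1$}
\label{fig:G}
\end{subfigure}
\begin{subfigure}[t]{.45\textwidth}
\centering
\begin{tikzpicture}[scale=1]
\coordinate (y) at (0,0);
\foreach \i in {0,...,9}{\coordinate (c\i) at ({180-36*\i}:2);}
\draw[line width=0.8pt,dashed] (c0)--(c1)--(c2)--(c3)--(c4)--(c5)--(c6)--(c7)--(c8)--(c9)--cycle;
\foreach \i in {0,1,2,5,6,7}{\draw[line width=0.6pt] (y)--(c\i);}
\foreach \i in {3,4,8,9}{\draw[line width=0.6pt,dashed] (y)--(c\i);}
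\foreach \i in {1,2,3,4,6,7,8,9}{
  \draw[fill=white] (c\i) circle (2.8pt);
  \node at ({180-36*\i}:2.4) {$c_{\i}$};
}
\draw[fill=black] (c0) circle (2.8pt) node[left=1mm] {$u$};
\draw[fill=black] (c5) circle (2.8pt) node[right=1mm] {$v$};
\node[circle,draw,fill=white,inner sep=1.5pt] at (y) {$y$};
\end{tikzpicture}
\caption{$X_2$}
\label{fig:X}
\end{subfigure}
\caption{\small Each thin line at $h$ or $y$ is a thread, and each gray band is a copy of $X_1$. Solid lines have type $1$ and dashed lines have type $0$.}
\end{figure}

\begin{lemma}\label{lem:girth}
The graph $G_k$ is planar and $2$-connected, and it has girth $4k+1$.
\end{lemma}

\begin{proof}
Each $B_i$ is $2$-connected and can be drawn with $h$ and $w_i$ on its outer face. The graph $G_k$ arises from a wheel by replacing each spoke $hw_i$ by $B_i$, so it is planar and $2$-connected.

The cycle $W$ has length $4k+1$. Let $Z$ be any other cycle. First suppose that $Z$ lies in some $B_i$. If $Z$ lies in the copy of $X_k$, then its length is at least $4k+1$ by Theorem~\ref{thm:main}(1). Otherwise $Z$ consists of the thread and a path between the ends of that copy. By Theorem~\ref{thm:main}(2), its length is at least $2k+(2k+1)$.

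Now suppose that $Z$ lies in no $B_i$. Each $B_i$ meets the rest of $G_k$ only in $h$ and $w_i$. So if $Z$ uses an edge of $B_i$, then its edges in $B_i$ form an $(h,w_i)$-path, and this path has length at least $2k$. Since $Z\ne W$, this happens for some $i$. Thus $Z$ passes through $h$, and it happens for exactly two values of $i$. The cycle $Z$ also uses an edge of $W$, so its length is at least $2k+2k+1$.
\end{proof}

\begin{lemma}\label{lem:no-labeling}
If $\frac34<a\le1$ and $\rho=2k+a$, then $(G_k,\sigma_k)$ has no $\rho$-labeling.
\end{lemma}

\begin{proof}
Suppose that $\vph$ is a $\rho$-labeling. After a rotation, we assume that $\vph(h)=0$. Let $b:=3a-2$, and note that $b>0$ and $a+b=4a-2>1$. For each $i$, Lemma~\ref{lem:thread}(i) gives $\norm{\vph(w_i)}\ge a$, and Theorem~\ref{thm:main}(3) gives $\norm{\vph(w_i)-\rho}\ge b$. Hence each $\vph(w_i)$ lies in one of the two arcs
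\[
[\,a,\ \rho-b\,]\qquad\text{and}\qquad[\,-(\rho-b),\ -a\,].
\]
Since $W$ is an odd cycle, it has an edge $ww'$ whose ends have labels in the same arc. So
\[
\norm{\vph(w)-\vph(w')}\le\rho-a-b<\rho-1 .
\]
By~\eqref{eq:antipode}, we get $\norm{\vph(w)-\vph(w')-\rho}>1$. This is a contradiction, since $ww'$ has type $1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:coloring} and~\ref*{thm:coloring}\,$'$]
Suppose that $\chi_c(G_k,\sigma_k)<2+\frac8{8k-1}$. Then $(G_k,\sigma_k)$ has a circular $r$-coloring for some $r$ with $2+\frac1k\le r<2+\frac8{8k-1}$. Write $r=2+\frac2{\rho-1}$. The two bounds on $r$ say that $2k+\frac34<\rho\le2k+1$. Now Proposition~\ref{prop:rescale} gives a $\rho$-labeling, which contradicts Lemma~\ref{lem:no-labeling}. Together with Lemma~\ref{lem:girth}, this proves Theorem~\ref{thm:coloring}.

Fix a plane embedding of $G_k$. The minimal edge cuts of its dual $G_k^*$ correspond to the cycles of $G_k$, so $G_k^*$ is $(4k+1)$-edge-connected. Thus Theorem~\ref*{thm:coloring}$'$ follows from Proposition~\ref{prop:dual}.
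\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
By Theorem~\ref{thm:upper}, every signed planar graph of girth at least $4k+2$ has circular chromatic number less than $2+\frac1k$, so it has a circular $r$-coloring. By Theorem~\ref{thm:coloring}, some signed planar graph of girth $4k+1$ has none.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orientation}]
Let $m:=4k+2$. First let $H$ be $m$-edge-connected, and let $\beta$ be a $\Z_{2m}$-pc-boundary of $2H$. The graph $2H$ is $2m$-edge-connected. The residues $\pi(v):=\frac12(d_{2H}(v)+\beta(v))$ are well defined modulo $m$, and their sum is congruent to $|E(2H)|$. So Theorem~\ref{thm:jafari} gives an orientation with these outdegrees modulo $m$, and this is a $(2m,\beta)$-orientation.

For the lower bound, let $(H,\sigma):=(G_k^*,\sigma_k^*)$. We use the conversion of orientations into flows from~\cite[Section~2.2]{CLWW24}. Let $p^+(v)$ count the positive edges of $(H,\sigma)$ at $v$, and let $\beta(v):=m\,p^+(v)$ modulo $2m$. The number $m$, the sum $\sum_vp^+(v)$, and all degrees in $2H$ are even. Thus $\beta$ is a $\Z_{2m}$-pc-boundary of $2H$.

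Suppose that $2H$ has a $(2m,\beta)$-orientation, and fix any orientation of $H$. For $e\in E(H)$, let $g(e)$ be $1$, $0$, or $-1$ according as two, one, or none of the copies of $e$ point the same way as $e$. The net outflow of $g$ at $v$ is congruent to $\frac m2p^+(v)$ modulo $m$. So $f(e):=g(e)+\frac m2t(e)$ has net outflow $0$ modulo $m$ at every vertex. On the circle $\R/m\Z$, the value $f(e)$ is at distance at least $2k$ from $0$ when $e$ is positive, and at distance at least $2k$ from $\frac m2$ when $e$ is negative. Hence $\frac1{2k}f$ is a circular $(2+\frac1k)$-flow in $(H,\sigma)$. But we showed above that $\phi_c(H,\sigma)>2+\frac1k$, a contradiction.
\end{proof}

\section{Main theorem}\label{sec:main}

It remains to prove Theorem~\ref{thm:main}. We first define $X_k$ and check statements (1) and (2). We then show that if (3) fails, then each half of $X_k$ forbids more than half of the circle at the central vertex.

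\subsection{The construction}

Let $C=c_0c_1\cdots c_{4k+1}c_0$ be a cycle of length $4k+2$ whose edges are all negative, and let $u:=c_0$ and $v:=c_{2k+1}$. Place a vertex $y$ inside $C$, and join $y$ to each $c_i$ by a thread $T_i$; see Figure~\ref{fig:X}. The signs on $T_i$ depend only on the residue of $i$ modulo $2k+1$.
\begin{itemize}[itemsep=0pt]
\item If this residue is in $\{0,\ldots,k\}$, then the edge of $T_i$ at $y$ is positive and its other edges are negative. So $T_i$ has type $1$.
\item If this residue is in $\{k+1,\ldots,2k\}$, then all edges of $T_i$ are negative. So $T_i$ has type $0$.
\end{itemize}
Call the resulting link $X_k$. It is a subdivided wheel with outer face $C$, so it is $2$-connected. The rotation $c_i\mapsto c_{i+2k+1}$, with indices modulo $4k+2$, extends to an automorphism of $X_k$ that preserves signs, fixes $y$, and exchanges $u$ and $v$.

\begin{lemma}\label{lem:X-girth}
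The link $X_k$ has girth $4k+1$, and its ends are at distance $2k+1$.
\end{lemma}

\begin{proof}
The only cycle that avoids $y$ is $C$, which has length $4k+2$. Every other cycle consists of two threads and at least one edge of $C$. So it has length at least $4k+1$, with equality for the inner faces. The two $(u,v)$-paths in $C$ have length $2k+1$. Every other $(u,v)$-path contains two threads, so its length is at least $4k\ge2k+1$.
\end{proof}

\subsection{Forbidden half-circles}

Fix $a$ with $\frac23<a\le1$, and let $\rho:=2k+a$. The next lemma uses only the path $c_0c_1\cdots c_{2k+1}$ and the threads $T_0,\ldots,T_{2k}$. Its conclusion is the same for both directions in which this path can travel around the circle.

\begin{lemma}[Half-circle Lemma]\label{lem:half}
Let $\vph$ be a $\rho$-labeling of $X_k$. If $\vph(v)-\vph(u)\equiv\rho+\delta\pmod{2\rho}$ for a real number $\delta$ with $|\delta|<3a-2$, then
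\[
\norm{\vph(y)-\vph(u)-\tfrac\delta2}>\tfrac\rho2 .
\]
\end{lemma}

\begin{proof}
After a rotation, we assume that $\vph(u)=0$. The edges of $C$ have type $0$. So we can choose real numbers $z_0,z_1,\ldots,z_{2k+1}$ such that
\[
z_0=0,\qquad z_i\equiv\vph(c_i)\pmod{2\rho},\qquad |z_{i+1}-z_i|\le1 .
\]
Now $z_{2k+1}-\delta$ is an odd multiple of $\rho$, and its absolute value is less than $2k+2<3\rho$. Thus $z_{2k+1}$ is either $\rho+\delta$ or $-\rho+\delta$. Replacing $\vph$, $\delta$, and all $z_i$ by their negatives changes neither the hypothesis nor the conclusion of the lemma, and it exchanges these two cases. So we assume that $z_{2k+1}=\rho+\delta$. Counting steps from the two ends of the path gives
\begin{equation}\label{eq:middle}
z_{k+1}\le k+1\qquad\text{and}\qquad z_k\ge\rho+\delta-(k+1).
\end{equation}

Consider the following sequence of $2k+1$ real numbers:
\begin{equation}\label{eq:sequence}
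z_{k+1}-\rho,\ \ \ldots,\ \ z_{2k}-\rho,\ \ z_0,\ \ z_1,\ \ \ldots,\ \ z_k .
\end{equation}
The threads $T_{k+1},\ldots,T_{2k}$ have type $0$, and the threads $T_0,\ldots,T_k$ have type $1$. So Lemma~\ref{lem:thread} gives $\norm{\vph(y)-s}\ge a$ for every term $s$ of~\eqref{eq:sequence}. Let $U\subseteq\R$ be the union of the open intervals $(s-a,s+a)$ over all of these terms. Then no point of $U$ is congruent to $\vph(y)$ modulo $2\rho$.

We claim that consecutive terms of~\eqref{eq:sequence} differ by less than $2a$. For the terms $z_{2k}-\rho$ and $z_0$, this holds because
\[
|z_{2k}-\rho|\le|z_{2k}-z_{2k+1}|+|\delta|<1+(3a-2)\le2a .
\]
All other consecutive terms differ by at most $1$, and $1<2a$. This proves the claim, and hence $U$ is an interval.

Let $m:=k+2a-1$. By~\eqref{eq:middle} and the equation $\rho=2k+a$, the first and last terms of~\eqref{eq:sequence} satisfy
\[
(z_{k+1}-\rho)-a\le-m\qquad\text{and}\qquad z_k+a\ge m+\delta .
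\]
So $U$ contains the interval $(-m,\,m+\delta)$. This interval has center $\frac\delta2$, and its radius is
\[
m+\frac\delta2\ >\ k+2a-1-\frac{3a-2}2\ =\ k+\frac a2\ =\ \frac\rho2 .
\]
Since no point of it is congruent to $\vph(y)$, we conclude that $\norm{\vph(y)-\frac\delta2}>\frac\rho2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:X-girth} gives (1) and (2). Suppose that (3) fails for some $\rho$-labeling $\vph$. Then $\vph(v)-\vph(u)\equiv\rho+\delta\pmod{2\rho}$ for a real number $\delta$ with $|\delta|<3a-2$. Let $x:=\vph(y)-\vph(u)-\frac\delta2$. By Lemma~\ref{lem:half}, we have $\norm{x}>\frac\rho2$.

We also have $\vph(u)-\vph(v)\equiv\rho-\delta\pmod{2\rho}$. By the symmetry of $X_k$, we can apply Lemma~\ref{lem:half} again, with $u$ and $v$ exchanged and with $-\delta$ in place of $\delta$. This gives
\[
\norm{x-\rho}=\norm{\vph(y)-\vph(v)+\tfrac\delta2}>\tfrac\rho2 .
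\]
Thus $\norm{x}+\norm{x-\rho}>\rho$, which contradicts~\eqref{eq:antipode}.
\end{proof}

We end with two limitations of the construction. First, in an ordinary graph the type of a cycle is the parity of its length. In $X_k$, two consecutive threads of equal type bound a face of length $4k+1$ and type $0$. Such faces are present for every $k$, which is why $G_k$ gives no counterexample to Conjecture~\ref{conj:JZ}.

Second, the construction uses that $2k+1$ is odd, so that the types of the threads can change across the middle edge of each $(u,v)$-path of $C$. It does not treat the values $2+\frac{2}{2k-1}$, which correspond to $\rho=2k$. For these, girth $4k$ suffices by Theorem~\ref{thm:upper}. Girth $4k-1$ does not suffice when $k=1$~\cite{KN21}, and we leave open whether it does when $k\ge2$.

\end{document}
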